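\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\pagestyle{plain}

\title{A short proof of the Postnikov--Sagan theorem\\ on weighted Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an integer sequence $b=(b_0,b_1,b_2,\ldots)$, the weighted Catalan
number $C_n^b$ counts Dyck paths of length $2n$, with a factor $b_h$ for
each ascent starting at height $h$.  Postnikov and Sagan found a condition
on $b$ under which $C_n^b$ and the Catalan number $C_n$ contain the same
power of two.  Their proof analyzes the orbits of a group acting on binary
trees.  We prove the full theorem by showing directly that
$$
\frac{(n+1)!}{2^n}\,C_n^b
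$$
is an odd integer.  This takes one short induction on the first-return
recurrence, and uses no trees or group actions.  The same recurrence
also yields the stronger theorem of Gao and Gu.
\end{abstract}

\section{Introduction}

The power of two in the \emph{Catalan number}
$$
C_n=\frac{1}{n+1}\binom{2n}{n}
$$
can be read off from the binary expansion of $n+1$.  Write $\xi(m)$ for the
exponent of $2$ in a nonzero integer $m$, and $s(m)$ for the number of ones
in the binary expansion of $m\ge0$.  The following fact is classical, and
is usually derived from Kummer's theorem on binomial coefficients.

\begin{thm}\label{kummer}
For $n\ge0$ we have $\xi(C_n)=s(n+1)-1$.
\end{thm}

One explanation is that
$(n+1)!\,C_n/2^n=1\cdot3\cdots(2n-1)$ is odd, while Legendre's formula gives
\begin{equation}\label{legendre}
\xi(m!)=m-s(m).
\end{equation}
(Adding $1$ to $j-1$ in binary causes $\xi(j)$ carries, so
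$\xi(j)=1+s(j-1)-s(j)$.  Summing over $1\le j\le m$ gives~\eqref{legendre}.)
The purpose of this note is to show that this explanation survives the
introduction of weights, even though the product formula does not.

A \emph{Dyck path} of length $2n$ goes from $(0,0)$ to $(2n,0)$ by ascents
$[1,1]$ and descents $[1,-1]$, never passing below the horizontal axis.
Given integers $b=(b_0,b_1,b_2,\ldots)$, the \emph{weighted Catalan number} is
$$
C_n^b=\sum_P b_{h_1}b_{h_2}\cdots b_{h_n},
$$
where $P$ runs over these paths and $h_1,\ldots,h_n$ are the heights at which
the ascents of $P$ start.  Thus $C_0^b=1$, $C_1^b=b_0$, and
$C_2^b=b_0(b_0+b_1)$.  We will need just one standard property of these
numbers.  Let $Sb=(b_1,b_2,b_3,\ldots)$.

\begin{prop}\label{first}
For $n\ge1$ we have
$$
C_n^b=b_0\sum_{i+j=n-1}C_i^{Sb}\,C_j^b.
$$
\end{prop}

\begin{proof}
Cut a path where it first returns to the axis.  It consists of an ascent of
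weight $b_0$, a Dyck path raised by one unit, a descent, and another Dyck path.
\end{proof}

Iterating the proposition gives the equivalent description by a continued
fraction~\cite[Ch.~5]{GJ},
$$
\sum_{n\ge0}C_n^b\,z^n=\cfrac{1}{1-\cfrac{b_0z}{1-\cfrac{b_1z}{1-\cdots}}}.
$$
The weights $b_h=1$ give $C_n$, and $b_h=q^h$ give the
\emph{$q$-Catalan numbers} $C_n(q)$.  For $b_h=(2h+1)^2$,
Postnikov~\cite{P} showed that $C_n^b$ is the number $L_n$ of combinatorial
types of plane Morse links of order $n$, and he conjectured that
$\xi(L_n)=\xi(C_n)$.

Postnikov and Sagan~\cite{PS} settled this conjecture by proving
Theorem~\ref{main} below.  Following Deutsch and Sagan~\cite{DS}, they split
the binary trees on $n$ vertices into orbits under a $2$-group.  They then need
a lower bound on the orbit sizes, the number of orbits attaining it, and the
fact that each orbit has odd average weight.  The last point rests on closure
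properties of a class of functions, obtained from the Leibniz rule for higher
differences.  Konvalinka~\cite{K} carried the orbit method over to trees of
prime-power arity, and Gao and Gu~\cite{GG} refined it to weaken the
hypotheses.  An~\cite{An} treated polynomial weights, and some more general
ones, by an arithmetic argument which Gao and Gu describe as very
computational.  (For \cite{An} and \cite{K} we rely on the accounts
in~\cite{GG,IP}.)  Xin and Xu~\cite{XX} found other sequences with the same
exponents as $C_n$ by relating weighted Dyck paths to Motzkin paths.

Our proof has two steps.  Multiplying $C_n^b$ by $(n+1)!/2^n$ removes the
dependence on binary digits, and with it the need for orbits.  Working in a
ring where the shift is the identity modulo $2$ then reduces the induction to
the fact that $2^m-2\equiv2\pmod4$ for $m\ge2$.  From~\cite{PS} we keep the
idea of letting the starting height vary, but we use none of the results of that
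paper.  For $b_h=1$, our recurrence~\eqref{rec} is the classical one for
Schr\"oder's binary total partitions~\cite[Example~5.2.6]{EC2}, which appears
in~\cite{DS} in the count of the smallest orbits.

\section{The main theorem}

We regard $b$ as a function on $\Z_{\ge0}$, with $b(x)=b_x$.  Functions
$\Z_{\ge0}\to\Q$ are added and multiplied pointwise, and the \emph{shift} and
\emph{difference} operators are
$$
(Sf)(x)=f(x+1),\qquad \Delta f=Sf-f.
$$

\begin{thm}[Postnikov and Sagan~\cite{PS}]\label{main}
Let $b:\Z_{\ge0}\to\Z$ be such that
\begin{enumerate}
\item $b(0)$ is odd, and
\item $2^{k+1}$ divides $(\Delta^kb)(x)$ for all $k\ge1$ and $x\ge0$.
\end{enumerate}
Then, for every $n\ge0$,
$$
\xi(C_n^b)=\xi(C_n)=s(n+1)-1.
$$
\end{thm}

Since $b(0)$ is odd and $\Delta b$ is even, all values of $b$ are odd.  So the
hypotheses say that the functions
$$
a_k=\frac{\Delta^k(b-1)}{2^{k+1}},\qquad k\ge0,
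$$
take integer values.  Let $R=\Z[a_0,a_1,a_2,\ldots]$ be the ring of all
polynomials in these functions with integer coefficients.  Its elements are
integer-valued, and $b=1+2a_0\in1+2R$.

\begin{lem}\label{shift}
If $f\in R$, then $Sf-f\in2R$.
\end{lem}

\begin{proof}
The shift preserves sums and products, and $Sa_k=a_k+2a_{k+1}$.  Substituting
$a_k+2a_{k+1}$ for each $a_k$ in an integer polynomial changes it by twice an
integer polynomial.
\end{proof}

For $m\ge1$, define a rational-valued function $u_m$ by
$$
u_m(x)=\frac{m!}{2^{m-1}}\,C_{m-1}^{S^xb}.
$$
Then $u_1=1$.  Proposition~\ref{first}, applied to the sequence $S^xb$ with
$n=m-1$ and $i=k-1$, becomes
\begin{equation}\label{rec}
u_m=\frac b2\sum_{k=1}^{m-1}\binom mk\,(Su_k)\,u_{m-k},\qquad m\ge2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction that $u_m\in1+2R$.  This holds for $m=1$.  Let $m\ge2$,
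and write $u_k=1+2v_k$ with $v_k\in R$ for $k<m$.  By Lemma~\ref{shift},
$$
(Su_k)\,u_{m-k}=(1+2Sv_k)(1+2v_{m-k})\equiv1+2v_k+2v_{m-k}\pmod{4R}.
$$
Since $\binom mk=\binom m{m-k}$, the sum in~\eqref{rec} is congruent to
$$
(2^m-2)+4\sum_{k=1}^{m-1}\binom mk v_k\equiv2\pmod{4R}.
$$
Hence $u_m\in b\,(1+2R)\subseteq1+2R$, which completes the induction.

In particular, $u_{n+1}(0)=(n+1)!\,C_n^b/2^n$ is an odd integer.
By~\eqref{legendre},
$$
\xi(C_n^b)=n-\xi\bigl((n+1)!\bigr)=s(n+1)-1.
$$
The case $b=1$ shows that this is also $\xi(C_n)$.
\end{proof}

For example, $L_0,\ldots,L_4$ are $1,1,10,325,22150$, and the corresponding
odd numbers $u_1(0),\ldots,u_5(0)$ are $1,1,15,975,166125$.  The two
applications given in~\cite{PS} follow as they do there.

\begin{cor}
For all $n\ge0$ we have $\xi(L_n)=s(n+1)-1$.  If $q\equiv1\pmod4$, then also
$\xi(C_n(q))=s(n+1)-1$.
\end{cor}

\begin{proof}
Both weights have $b(0)=1$.  The successive differences of $(2x+1)^2$ are
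$8(x+1),8,0,0,\ldots$, and the $k$th difference of $q^x$ is $(q-1)^kq^x$, a
multiple of $4^k$.  So Theorem~\ref{main} applies.
\end{proof}

\section{An open problem}

How far can the hypotheses on $b$ be relaxed?  Gao and Gu saved a factor of
$2$ in each difference beyond the first, by a finer study of the smallest
orbits.  Their theorem also follows from~\eqref{rec}, which is valid for every
$b$.  The reduction modulo $2$ used below is a version of their device of
recording the parities of the functions $\Delta^kf/2^k$.

\begin{thm}[{Gao and Gu~\cite[Theorem~2.1]{GG}}]\label{gg}
Suppose that $b(0)$ is odd, that $4$ divides $\Delta b$, and that $2^k$ divides
$\Delta^kb$ for all $k\ge2$.  Then $\xi(C_n^b)=s(n+1)-1$ for every $n\ge0$.
\end{thm}

\begin{proof}
Put $D=\Delta/2$ and $R'=\Z[b,Db,D^2b,\ldots]$, a ring of integer-valued
functions.  The argument of Lemma~\ref{shift} gives $DR'\subseteq R'$.  Since
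$$
D(fg)=f\,Dg+g\,Df+2\,Df\,Dg,
$$
the operator $D$ is a derivation modulo $2R'$.  All congruences below have this
modulus.  We claim that for $m\ge2$ we have $u_m\in R'$ and
\begin{equation}\label{claim}
u_m\equiv b^{m-2}(b+m\,Db).
\end{equation}
As $b(0)$ is odd and $(Db)(0)$ is even, this makes $u_m(0)$ odd, and the
theorem follows from~\eqref{legendre} as before.

We have $u_2=b$, so let $m\ge3$ and use induction.  Read the sum
in~\eqref{rec} as a sum over the nonempty proper subsets of $\{1,\ldots,m\}$,
and pair each subset with its complement.  For $f,g\in R'$,
$$
\tfrac12(g\,Sf+f\,Sg)=fg+g\,Df+f\,Dg\equiv fg+D(fg).
$$
Therefore $u_m\in R'$ and $u_m\equiv b\,(w+Dw)$, where
$w=\sum u_{|A|}u_{|B|}$ is summed over the $2^{m-1}-1$ partitions $\{A,B\}$ of
$\{1,\ldots,m\}$ into two blocks.

The $m$ partitions having a singleton block each contribute $u_{m-1}$.  By
induction, the contribution of any other partition depends only on the parities
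of its block sizes.  If $m$ is odd, these others all contribute equally and
their number $2^{m-1}-1-m$ is even, so $w\equiv u_{m-1}\equiv b^{m-2}$.  If $m$
is even, the $m$ partitions with a singleton cancel, as do the other
$2^{m-2}-m$ partitions with blocks of odd size.  The remaining $2^{m-2}-1$ each
contribute $b^{m-2}$.  In both cases $w\equiv b^{m-2}$, so
$Dw\equiv m\,b^{m-3}Db$ and~\eqref{claim} follows.
\end{proof}

Gao and Gu conjectured a further weakening, but Inagaki and
Pramatarova~\cite{IP} disproved it.  For polynomial weights the exact answer
was conjectured by Konvalinka~\cite{K} and proved by An.

\begin{thm}[\cite{An}]\label{an}
Let $b(x)=c_0+c_1x+\cdots+c_dx^d\in\Z[x]$.  Then $\xi(C_n^b)=\xi(C_n)$ for all
$n$ if and only if $c_0$ is odd, $c_1+c_2+\cdots+c_d$ is divisible by $4$, and
$c_3+c_5+\cdots$ is even.
\end{thm}

The arguments above do not reach all of these weights.  For instance,
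$b(x)=x^2+3x+1$ satisfies An's conditions, but
$u_3(x)=3(x+1)(x+3)\,b(x)$ is odd only when $x$ is even.  So the shift no
longer preserves parity.  Can Theorem~\ref{an} nevertheless be obtained by a
short induction on~\eqref{rec}, perhaps by treating even and odd starting
heights separately?

\end{document}
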